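\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scapro}[2]{\langle #1,#2 \rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks[4]

\begin{document}

\title[The minimax excess risk of kernel PCA]{The minimax excess risk of kernel PCA\\ for arbitrary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kernel principal component analysis, Reconstruction error, Excess risk, Minimax rates, Matrix concentration}
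\subjclass[2020]{Primary 62H25; secondary 62C20, 60B20, 15A42}

\begin{abstract}
We determine the minimax excess risk in the reconstruction error for Hilbert space valued data that satisfy only an almost sure bound, as in kernel principal component analysis (PCA). The rate is an explicit function of the eigenvalues, valid without spectral gap, decay or moment equivalence conditions, and PCA attains it. It consists of a transport term, an entropy term and a missing mass term, each of which can dominate. Upper and lower bounds agree up to absolute factors in the risk and in the sample size, once the sample is large enough to see the leading directions. Sharp rates follow for bounded kernels, for the embedding property and for bounded leverage, under polynomial and exponential eigenvalue decay.
\end{abstract}

\maketitle

\section{Introduction}

Kernel PCA maps the observations into a Hilbert space and projects them onto the $d$ leading eigenvectors of their empirical covariance operator. Its statistical quality is measured by the excess risk, the amount by which its reconstruction error on a new observation exceeds that of the best subspace of dimension $d$. Usually, all that is known about the feature vector $X$ is an almost sure bound inherited from the kernel. This paper determines how small the excess risk can be made under such a bound, as a function of the sample size $n$, the rank $d$ and the eigenvalues $\lambda_1\ge\lambda_2\ge\dots$.

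The question goes back to Shawe-Taylor et al.\ \cite{SWCK05}, who obtained the rate $n^{-1/2}$, and to Blanchard, Bousquet, and Zwald \cite{BBZ07}, who showed that faster rates occur. For $\lambda_j\asymp j^{-\alpha}$ their rate lies strictly between $n^{-1/2}$ and $n^{-1}$. Rei\ss{} and Wahl \cite{RW20} clarified the picture. Their elementary bound, which applies to bounded data, is of order $\sqrt{d/n}\wedge(n(\lambda_d-\lambda_{d+1}))^{-1}$. Their main results are much more precise and take the local structure of the spectrum into account, but they require $X$ to be sub-Gaussian relative to its covariance. This fails for most kernels. Indeed, if the reproducing kernel Hilbert space is dense in $L^2$ of a non-atomic law, then not even the $L^4$- and $L^2$-norms are equivalent on it.

Later work refined these results in several directions. Milbradt and Wahl \cite{MW20} prove oracle inequalities with high probability. Jirak and Wahl \cite{JW20} give perturbation bounds under a relative gap condition, and El Hanchi, Erdogdu, and Maddison \cite{EEM25} recover the order of the asymptotic risk when $n$ exceeds a multiple of the inverse squared gap. Hu, Han, and Yang \cite{HHY26} treat high-dimensional asymptotics. Minimax lower bounds for Gaussian data with a given spectrum are due to Wahl \cite{W22,W21}. For bounded kernels, Rudi, Canas, and Rosasco \cite{RCR13} and Sriperumbudur and Sterge \cite{SS22} bound the reconstruction error itself, which is typically much larger than the excess risk. To our knowledge, matching upper and lower bounds for the excess risk of bounded data with a general spectrum have not been obtained.

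Our main result, Theorem \ref{ThmMain}, provides them. It covers a scale of assumptions that includes bounded kernels, the embedding property of kernel learning theory and bounded leverage. The minimax rate is a sum of three terms. The first accounts for small rotations between leading and trailing eigenvectors. It is the cost of the monotone transport plan between the masses on the two sides of the cut at $d$. The second accounts for confusing few directions on one side of the cut with many on the other side, and involves the logarithm of the ratio of their numbers. The third accounts for directions that do not appear in the sample at all. PCA attains this rate without knowing the eigenvalues or the assumption in force. For a bounded kernel with $\lambda_j\asymp j^{-\alpha}$ the rate is $dn^{-1}\log(e(d\wedge n\lambda_d))$, and for exponential decay it is $n^{-1}$, whatever the rank.

The upper bound uses no perturbation expansion. We split an offset version of the basic inequality into an off-diagonal part, for which second moments suffice, and two diagonal blocks. The blocks are decomposed along dyadic distances from the cut and are controlled by a trace inequality instead of an operator norm bound. This is what produces the ratio of the two eigenvalue counts, rather than a dimension, inside the logarithm. Section \ref{SecMain} states the results, with applications and a discussion of their limits. Section \ref{SecTools} collects the tools, and Section \ref{SecProofs} contains the proofs.

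\section{Main results}\label{SecMain}

\subsection{The reconstruction error for bounded data}

Let $\mathcal H$ be an infinite-dimensional separable real Hilbert space and let $X$ be a random element of $\mathcal H$ with $\E\norm{X}^2<\infty$. Put $\Sigma=\E[X\otimes X]$ and denote its eigenvalues by $\lambda_1(\Sigma)\ge\lambda_2(\Sigma)\ge\dots$. Given independent copies $X_1,\dots,X_n$, put $\hat\Sigma=n^{-1}\sum_iX_i\otimes X_i$. We write $\scapro{A}{B}=\tr(A^*B)$, and $\norm{A}_\infty$ for the operator norm. Let $\mathcal P_d$ be the set of orthogonal projections of rank $d$. For $Q\in\mathcal P_d$ the reconstruction error, its empirical version and the excess risk are
\[
R(Q)=\scapro{\Sigma}{I-Q},\qquad R_n(Q)=\scapro{\hat\Sigma}{I-Q},\qquad \mathcal E(Q)=R(Q)-\min_{\mathcal P_d}R.
\]
The PCA projector $\hat P_{\le d}$ is any measurable minimiser of $R_n$ over $\mathcal P_d$.

Fix an operator monotone function $\kappa:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. Such a function is concave, so that
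\begin{equation}\label{EqKappa}
\kappa(x)\quad\text{and}\quad x/\kappa(x)\quad\text{are non-decreasing.}
\end{equation}
The upper bounds use only \eqref{EqKappa}.

\begin{assumption}\label{AssBound}
We have $\norm{\kappa(\Sigma)^{-1/2}X}\le 1$ almost surely.
\end{assumption}

The inverse is taken on the closure of the range of $\Sigma$, where $X$ lies almost surely. There are three main cases. For $\kappa\equiv1$ the assumption reads $\norm X\le1$, which is the case of a bounded kernel. For $\kappa(x)=Bx^a$ with $0<a<1$ it is the embedding property, see Fischer and Steinwart \cite{FS20}. For $\kappa(x)=B(x+t)$ it bounds the leverage $\scapro{X}{(\Sigma+t)^{-1}X}$ by $B$.

Now fix a summable sequence $\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\lambda_d>0$. Let $\mathcal C=\mathcal C(\lambda,\kappa,d)$ be the class of all laws of $X$ that satisfy Assumption \ref{AssBound} and
\begin{equation}\label{EqClass}
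\lambda_j\le\lambda_j(\Sigma)\le2\lambda_j\quad(j\le d),\qquad \lambda_k(\Sigma)\le\lambda_k\quad(k>d).
\end{equation}
Thus $\lambda$ prescribes the size of the leading eigenvalues, an envelope for the trailing ones, and lower bounds for all gaps across the cut. Every law satisfying Assumption \ref{AssBound} with $\lambda_d(\Sigma)>0$ belongs to the class defined by its own spectrum. We abbreviate
\[
\kappa_j=\kappa(\lambda_j),\qquad p_j=\lambda_j/\kappa_j,\qquad w=\sqrt{\lambda_d\kappa_d/n},\qquad T=\sum_{j\ge1}\lambda_j,
\]
with $p_j=0$ if $\lambda_j=0$. One may think of $p_j$ as the probability with which the $j$th direction is seen in the least favourable case, and of $w$ as the noise level at the cut. If $\lambda$ is the spectrum of $\Sigma$, then Assumption \ref{AssBound} forces $\sum_jp_j\le1$.

Throughout, $c$ and $C$ are positive absolute constants whose values may change, unless a dependence is indicated.

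\subsection{The minimax rate}

We define the three terms of the rate. Starting at $0$, place consecutive half-open intervals $I_d,I_{d-1},\dots,I_1$ of lengths $p_d,p_{d-1},\dots,p_1$ on the real line. Starting at $0$ again, place consecutive intervals $I_{d+1},I_{d+2},\dots$ of lengths $p_{d+1},p_{d+2},\dots$. The \emph{transport term} is
\begin{equation}\label{EqRho}
\rho_n=\frac1n\sum_{j\le d}\sum_{k>d}|I_j\cap I_k|\,\frac{\kappa_j\kappa_k}{\lambda_j-\lambda_k+w}.
\end{equation}
For $0<\delta\le\lambda_d/4$ consider the indices within distance $\delta$ of the other side of the cut,
\[
J(\delta)=\{j\le d:\lambda_j-\lambda_{d+1}\le\delta\},\qquad K(\delta)=\{k>d:\lambda_d-\lambda_k\le\delta\}.
\]
Let $N(\delta)$ be the smaller and $\bar N(\delta)$ the larger of the numbers $|J(\delta)|$ and $|K(\delta)|$. The \emph{entropy term} is
\begin{equation}\label{EqSigma}
\sigma_n=\sup\Big\{\delta N(\delta):\ 0<\delta\le\frac{\lambda_d}4,\ N(\delta)\ge1,\ \frac{n\delta^2}{\lambda_d\kappa_d}\le\log\frac{\bar N(\delta)}{N(\delta)}\Big\},
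\end{equation}
where $\sup\emptyset=0$. Adding the \emph{missing mass term}, we set
\[
\mathcal R_n=\rho_n+\sigma_n+\lambda_de^{-np_d}.
\]
All three terms are defined for real $n>0$ and are non-increasing in $n$.

\begin{thm}\label{ThmMain}
There is an absolute constant $C$ with the following property. If $\sum_jp_j\le1/4$ and
\begin{equation}\label{EqCond}
np_d\ge C\log(eT/\lambda_d),
\end{equation}
then
\[
C^{-1}\mathcal R_{Cn}\le\inf_{\tilde P}\sup_{\mathcal C}\E[\mathcal E(\tilde P)]\le\sup_{\mathcal C}\E[\mathcal E(\hat P_{\le d})]\le C\,\mathcal R_{n/C}.
\]
The infimum is over all estimators with values in $\mathcal P_d$, which may depend on $\lambda$ and $\kappa$.
\end{thm}

The condition $\sum_jp_j\le1/4$ is a normalisation, obtained by replacing $\kappa$ with $4\kappa$. Condition \eqref{EqCond} involves no spectral gap. It says that the $d$th direction is expected to be seen a logarithmic number of times.

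The theorem follows from two statements that do not need \eqref{EqCond}.

\begin{proposition}\label{PropUpper}
If $np_d\ge16$, then every law in $\mathcal C$ satisfies
\[
\E[\mathcal E(\hat P_{\le d})]\le\E[R(\hat P_{\le d})-R_n(\hat P_{\le d})]\le C\big(\rho_n+\sigma_{n/C}+dTe^{-np_d/C}\big).
\]
\end{proposition}

\begin{proposition}\label{PropLower}
If $np_d\ge16$ and $\sum_jp_j\le1/4$, then
\[
\inf_{\tilde P}\sup_{\mathcal C}\E[\mathcal E(\tilde P)]\ge c\big(\rho_n+\sigma_{32n}+\lambda_de^{-2np_d}\big).
\]
The bound remains true if $\mathcal C$ is restricted to symmetric laws.
\end{proposition}

Indeed, $d\le T/\lambda_d$, so that \eqref{EqCond} with a large constant turns the last term of Proposition \ref{PropUpper} into a missing mass term.

\begin{remark}
The two propositions show that $\mathcal R_n$ also describes, in the sense of Theorem \ref{ThmMain}, the worst case generalisation gap $\E[R(\hat P_{\le d})-R_n(\hat P_{\le d})]$. Proposition \ref{PropUpper} further bounds the bias $\E[\sum_{j\le d}\lambda_j(\hat\Sigma)]-\sum_{j\le d}\lambda_j(\Sigma)$ of the empirical explained variance, which is the generalisation gap minus the expected excess risk. Both quantities are studied in \cite{SWCK05,BBZ07}.
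\end{remark}

\subsection{Applications}\label{SecAppl}

We write $\mathcal M_n$ for either of the two risks in Theorem \ref{ThmMain}.

\begin{corollary}\label{CorDecay}
Suppose that $\sum_jp_j\le1/4$ and that \eqref{EqCond} holds. Let $A>0$.
\begin{enumerate}
\item[(i)] If $\lambda_j=Aj^{-\alpha}$ with $\alpha>1$, then $\mathcal M_n\asymp\kappa(\lambda_d)\,dn^{-1}\log\big(e(d\wedge np_d)\big)$.
\item[(ii)] If $\lambda_j=Ae^{-\alpha j}$ with $\alpha>0$, then $\mathcal M_n\asymp\kappa(\lambda_d)\,n^{-1}$.
\end{enumerate}
The implied constants depend only on $\alpha$.
\end{corollary}

\subsubsection*{Polynomial decay}
For a bounded kernel, and with constants now depending also on $A$, we obtain
\[
\mathcal M_n\asymp\frac dn\log\big(e(d\wedge nd^{-\alpha})\big),\qquad\text{provided that }d^\alpha\log(ed)\le cn.
\]
The elementary bound of \cite{RW20} gives $\sqrt{d/n}\wedge d^{\alpha+1}/n$ here. Their first sub-Gaussian bound is $d\log(ed)/n$. In the above range that bound therefore holds for all bounded kernels, and for $n\ge d^{\alpha+1}$ no estimator improves on it. Under the embedding property with exponent $a<1-1/\alpha$ the rate becomes $d^{1-a\alpha}n^{-1}\log(e(d\wedge nd^{-\alpha(1-a)}))$.

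Next take $\kappa(x)=Bd(x+\lambda_d)$ with a large constant $B$. This covers all kernels with uniformly bounded eigenfunctions, that is, with $\scapro{X}{u_j}^2\le C\lambda_j$ for the eigenvectors $u_j$ of $\Sigma$. We obtain
\[
\mathcal M_n\asymp\frac{d^{2-\alpha}}n\log\big(e(d\wedge n/d)\big),\qquad\text{provided that }d\log(ed)\le cn.
\]
Rei\ss{} and Wahl conjectured the rate $d^{2-\alpha}/n$ for sub-Gaussian data with $d^2\log(ed)\le cn$. A leverage bound alone thus gives this rate up to one logarithm, in a much larger range, and under that assumption the logarithm cannot be removed.

\subsubsection*{Exponential decay}
For a bounded kernel the rate is $1/n$, with no dependence on $d$. The leverage bound $\kappa(x)=Bd(x+\lambda_d)$ gives $de^{-\alpha d}/n$ for $d^2\le cn$. This is the order found for Gaussian data in \cite{RW20}.

\subsubsection*{A plateau}
Let $\kappa\equiv1$, $\lambda_1=\dots=\lambda_M=1/(4M)$, $\lambda_{M+1}=0$ and $d\le M/2$, and suppose that $n\ge CM\log(eM)$. Then $\rho_n=dw$, while $N(\delta)=d$ and $\bar N(\delta)=M-d$ for all $\delta$. Hence
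\[
\mathcal M_n\asymp d\sqrt{\frac{\log(eM/d)}{nM}}.
\]
For $M=2d$ this is the slow rate $\sqrt{d/n}$. For $d=o(M)$ the entropy term dominates.

\subsubsection*{Finite rank}
If $\lambda_{d+1}=0$, then $\rho_n=\sigma_n=0$, and $\mathcal M_n$ lies between $c\lambda_de^{-Cnp_d}$ and $C\lambda_de^{-cnp_d}$. So none of the three terms can be omitted.

\subsection{Discussion}

\subsubsection*{Bounded versus Gaussian data}
For Gaussian data and $\lambda_d>\lambda_{d+1}$, the limit law in \cite{RW20} has mean $\sum_{j\le d<k}\lambda_j\lambda_k/(\lambda_j-\lambda_k)$. There the fourth moment $\E[\scapro X{u_j}^2\scapro X{u_k}^2]$ equals $\lambda_j\lambda_k$ and is spread over all pairs. Assumption \ref{AssBound} only limits the row and column sums of these moments. A least favourable law concentrates them on the pairs with the smallest gaps, which leads to the plan $|I_j\cap I_k|$ in \eqref{EqRho}. Optimisation problems with row and column constraints also appear in the Gaussian lower bounds of Wahl \cite{W21}, where the constraints are on the overlaps of the eigenvectors. The entropy and missing mass terms come from laws under which each observation points in a single eigendirection.

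\subsubsection*{Limits of the result}
Theorem \ref{ThmMain} is a worst case statement, and an individual law can have a smaller excess risk. In particular, the class \eqref{EqClass} around a plateau contains spectra with a small gap, so that the theorem does not reflect the vanishing excess risk of an exactly isotropic covariance, which the sub-Gaussian bounds of \cite{RW20} do capture. The constant in the exponent of the missing mass term is not determined. Finally, for $16\le np_d\le C\log(eT/\lambda_d)$ the two propositions hold but need not match.

\section{Main tools}\label{SecTools}

Fix a law in $\mathcal C$ and write $\tilde\lambda_i=\lambda_i(\Sigma)$. Let $(u_i)$ be a corresponding orthonormal basis of eigenvectors. Any additional basis vectors from the kernel of $\Sigma$ are counted among the indices $k>d$, with $\tilde\lambda_k=\lambda_k=0$. Let $P$ be the projection onto $u_1,\dots,u_d$, let $P^\perp=I-P$, and write $A_{jk}=\scapro{u_j}{Au_k}$.

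For self-adjoint $A$ we have $\tr(A)_+=\sup\scapro AM$, where $M$ ranges over the finite rank operators with $0\preceq M\preceq I$. Hence $A\mapsto\tr(A)_+$ is monotone and subadditive.

\subsection{Error decompositions}

For a self-adjoint trace class operator $E$ put
\[
G(E)=\sup_{Q\in\mathcal P_d}\big\{\scapro E{Q-P}-\scapro\Sigma{P-Q}\big\}.
\]
This is a convex function of $E$. Let $\Delta=\hat\Sigma-\Sigma$. The basic inequality of empirical risk minimisation states that $\mathcal E(\hat P_{\le d})\le\scapro\Delta{\hat P_{\le d}-P}$. We use it in offset form, as in Liang, Rakhlin, and Sridharan \cite{LRS15}:
\[
\scapro\Delta{\hat P_{\le d}-P}\le2\scapro\Delta{\hat P_{\le d}-P}-\mathcal E(\hat P_{\le d})\le G(2\Delta).
\]
Since $\E[\Delta]=0$, the left-hand side has expectation $\E[R(\hat P_{\le d})-R_n(\hat P_{\le d})]$. With $\Delta^{\rm diag}=P\Delta P+P^\perp\Delta P^\perp$ and $\Delta^{\rm off}=\Delta-\Delta^{\rm diag}$, convexity gives
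\begin{equation}\label{EqSplit}
\E[\mathcal E(\hat P_{\le d})]\le\E[R(\hat P_{\le d})-R_n(\hat P_{\le d})]\le\tfrac12\E[G(4\Delta^{\rm off})]+\tfrac12\E[G(4\Delta^{\rm diag})].
\end{equation}

The following representation is due to \cite{RW20}. It follows from $\tr(Q)=d$ and holds for all $Q\in\mathcal P_d$ and $\nu\in\mathbb R$:
\begin{equation}\label{EqRepr}
\mathcal E(Q)=\sum_{j\le d}(\tilde\lambda_j-\nu)(1-Q_{jj})+\sum_{k>d}(\nu-\tilde\lambda_k)Q_{kk}.
\end{equation}

\begin{lemma}\label{LemOff}
Suppose that $PEP=P^\perp EP^\perp=0$. If $\tilde\lambda_d>\tilde\lambda_{d+1}$, then
\begin{equation}\label{EqOff1}
G(E)\le\sum_{j\le d<k}\frac{E_{jk}^2}{\tilde\lambda_j-\tilde\lambda_k}.
\end{equation}
Without any gap condition, if $w\le\lambda_d/4$, then
\begin{equation}\label{EqOff2}
G(E)\le2\sum_{j\le d<k}\frac{E_{jk}^2}{\lambda_j-\lambda_k+w}+wN(w).
\end{equation}
\end{lemma}

\begin{proof}
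From $Q^2=Q$ we get $\sum_{l\ne i}Q_{il}^2=Q_{ii}(1-Q_{ii})$ for every $i$. Therefore \eqref{EqRepr} with $\nu=\tilde\lambda_d$ yields $\mathcal E(Q)\ge\sum_{j\le d<k}(\tilde\lambda_j-\tilde\lambda_k)Q_{jk}^2$, and
\[
G(E)\le\sup_{Q\in\mathcal P_d}\sum_{j\le d<k}\big\{2E_{jk}Q_{jk}-(\tilde\lambda_j-\tilde\lambda_k)Q_{jk}^2\big\}.
\]
Maximising each summand gives \eqref{EqOff1}. For \eqref{EqOff2} put $g=\lambda_j-\lambda_k\le\tilde\lambda_j-\tilde\lambda_k$. If $g>w$, the summand is at most $E_{jk}^2/g\le2E_{jk}^2/(g+w)$. If $g\le w$, it is at most $E_{jk}^2/(g+w)+wQ_{jk}^2$. All pairs of the second kind lie in $J(w)\times K(w)$, and the sum of $Q_{jk}^2$ over this set is at most $N(w)$.
\end{proof}

\begin{lemma}\label{LemDiag}
Suppose that $PEP^\perp=0$. Let $A_\top$ and $A_\bot$ be the restrictions of $\Sigma+E$ to the ranges of $P$ and $P^\perp$. Then, for every $\nu>0$,
\[
G(E)\le\tr(\nu-A_\top)_++\tr(A_\bot-\nu)_+.
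\]
\end{lemma}

\begin{proof}
Since $\tr(Q-P)=0$, we have
\[
\scapro{\Sigma+E}{Q-P}=\scapro{\nu-A_\top}{P-PQP}+\scapro{A_\bot-\nu}{P^\perp QP^\perp}.
\]
Both $P-PQP$ and $P^\perp QP^\perp$ lie between $0$ and $I$.
\end{proof}

\subsection{The transport term}

The next lemma shows that the monotone plan is optimal up to a constant, and it compares $\rho_n$ with the eigenvalue counts.

\begin{lemma}\label{LemTransport}
Suppose that $w\le\lambda_d/4$ and put $\gamma(j,k)=\kappa_j\kappa_k/(\lambda_j-\lambda_k+w)$.
\begin{enumerate}
\item[(i)] If $q_{jk}\ge0$ satisfy $\sum_{k>d}q_{jk}\le2p_j$ and $\sum_{j\le d}q_{jk}\le2p_k$, then we have $\sum_{j\le d<k}q_{jk}\gamma(j,k)\le5n\rho_n$.
\item[(ii)] Let $w\le\delta_0\le\lambda_d/4$ and $\delta_l=2^l\delta_0$. Then
\begin{equation}\label{EqCount}
\sum_{l\ge0:\ \delta_l\le\lambda_d/4}\frac{w^2N(\delta_l)}{\delta_l}\le11\rho_n.
\end{equation}
In particular, $wN(w)\le11\rho_n$.
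\end{enumerate}
\end{lemma}

\begin{proof}
Let $j(m)\le d$ and $k(m)>d$ be the indices of the intervals containing $m$, and let $m_*$ be the smaller of $\sum_{j\le d}p_j$ and $\sum_{k>d}p_k$. Then $n\rho_n=\int_0^{m_*}\gamma(j(m),k(m))\,dm$.

(i) We claim that $\gamma(j,k)\le\frac54\gamma(j',k')$ whenever $j\le j'\le d<k'\le k$. Monotonicity in $k$ is clear. For $j$, write
\[
\frac{\kappa(x)}{x-y+w}=\frac{\kappa(x)}x\cdot\frac x{x-y+w},\qquad x\ge\lambda_d\ge y.
\]
The first factor is non-increasing in $x$. The second is non-increasing if $y\ge w$, and it lies in $[4/5,1]$ if $y<w$. This proves the claim.

Spread the mass $q_{jk}$ uniformly over $I_j\times I_k$. Both marginals of the resulting measure have density at most $2$. Hence its image under $(m,m')\mapsto m\wedge m'$ lives on $[0,m_*)$ and has density at most $4$. By the claim, $\gamma(j(m),k(m'))\le\frac54\gamma(j(m\wedge m'),k(m\wedge m'))$. Integration gives (i).

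(ii) Let $w\le\delta\le\lambda_d/4$. By \eqref{EqKappa}, every $i\in J(\delta)\cup K(\delta)$ satisfies $p_i\ge\frac34p_d$ and $\kappa_i\ge\frac34\kappa_d$. For $m<\frac34p_dN(\delta)$ we therefore have $j(m)\in J(\delta)$, $k(m)\in K(\delta)$ and
\[
\gamma(j(m),k(m))\ge\frac{3\kappa_d^2}{4(2\delta+w)}\ge\frac{\kappa_d^2}{4\delta}.
\]
A sum of terms $1/\delta_l$ is at most twice its largest term, so that
\[
\gamma(j(m),k(m))\ge\frac{\kappa_d^2}8\sum_{l:\ \delta_l\le\lambda_d/4}\frac{\mathbf 1(m<\frac34p_dN(\delta_l))}{\delta_l}.
\]
Integrate in $m$ and use $\kappa_d^2p_d=nw^2$.
\end{proof}

\subsection{Concentration inequalities}

We first record a trace version of Bernstein's inequality. The argument is the intrinsic dimension method of Minsker \cite{M17}, see also \cite[Chapter 7]{T15}.

\begin{lemma}\label{LemBern}
Let $Y_1,\dots,Y_n$ be independent, centered, self-adjoint Hilbert-Schmidt operators with $\norm{Y_i}_\infty\le L$. Put $S=\sum_iY_i$ and $V=\sum_i\E[Y_i^2]$, and let $v\ge\norm V_\infty$. Then, for $0<t\le2v/L$,
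\[
\E[\tr(S-t)_+]\le\frac{3\tr(V)}te^{-t^2/(4v)}.
\]
\end{lemma}

\begin{proof}
By compression to an increasing sequence of subspaces we may work in finite dimension. If $t^2<2v$, the claim follows from $(x-t)_+\le x^2/(4t)$. Otherwise put $\theta=t/(2v)$, so that $\theta L\le1\le\theta t$. Then $\log\E[e^{\theta Y_i}]\preceq\theta^2\E[Y_i^2]$. Lieb's theorem gives $\E[\tr e^{\theta S}]\le\tr\exp(\sum_i\log\E[e^{\theta Y_i}])$, see \cite[Lemma 3.5.1]{T15}. With $\psi(x)=e^x-x-1$ we conclude that
\[
\E[\tr\psi(\theta S)]\le\tr(e^{\theta^2V}-I)\le\frac{\tr(V)}ve^{\theta^2v}.
\]
Since $e^x\le4\psi(x)$ for $x\ge1$, we have $(x-t)_+\le4(e\theta)^{-1}e^{-\theta t}\psi(\theta x)$ for all $x$. The claim follows because $8/e\le3$.
\end{proof}

The main estimate allows every coordinate its own margin. The price paid at each scale depends only on the variance carried by the coordinates at that scale.

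\begin{proposition}\label{PropShell}
Let $Z$ be a random element of a Hilbert space with orthonormal basis $(e_i)$. Suppose that $\norm Z^2\le2\kappa_d$ and that $\E[Z\otimes Z]$ is diagonal with entries at most $2\lambda_d$. Let $\Delta_Z$ be the empirical minus the true second moment operator of $n$ independent copies. Let $0<r\le s_i\le\lambda_d/4$ for all $i$, and put
\[
r_l=2^lr,\qquad b_l=\sum_{i:\ r_l\le s_i<2r_l}\E[\scapro Z{e_i}^2].
\]
Then, for either sign,
\[
\E\Big[\tr\big(\pm4\Delta_Z-\operatorname{diag}(s_i/2)\big)_+\Big]\le C\sum_{l\ge0:\ r_l\le\lambda_d/4}\frac{\kappa_db_l}{nr_l}\exp\Big(-\frac{r_l^2}{2^{13}w^2}\Big).
\]
\end{proposition}

\begin{proof}
Let $\Pi_l$ be the projection onto the $e_i$ with $s_i\ge r_l$, and put $S_l=\Pi_l\Delta_Z\Pi_l-\Pi_{l+1}\Delta_Z\Pi_{l+1}$. Then $\Delta_Z=\sum_lS_l$ and $\operatorname{diag}(s_i/2)\succeq\sum_l(r_l/4)\Pi_l$, both sums being finite. Since $S_l=\Pi_lS_l\Pi_l$, subadditivity bounds the trace in question by $4\sum_l\tr(\pm S_l-r_l/16)_+$.

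Fix $l$ and put $a=(\Pi_l-\Pi_{l+1})Z$ and $b=\Pi_{l+1}Z$. Then $S_l$ is the centered average of $n$ copies of $W=(a+b)\otimes(a+b)-b\otimes b$. We have $\norm W_\infty\le2\kappa_d$ and $Wu=\scapro au(a+b)+\scapro bua$. Hence
\[
W^2\preceq4\kappa_d\,a\otimes a+2\norm a^2\,b\otimes b.
\]
As $a$ and $b$ lie in fixed orthogonal subspaces, this gives $\norm{\E[W^2]}_\infty\le8\kappa_d\lambda_d$ and $\tr\E[W^2]\le8\kappa_db_l$. Now apply Lemma \ref{LemBern} with $L=4\kappa_d/n$, $v=8w^2$ and $t=r_l/16$. The condition $t\le2v/L=4\lambda_d$ is satisfied.
\end{proof}

\section{Proofs}\label{SecProofs}

Note that $np_d\ge16$ is equivalent to $w\le\lambda_d/4$.

\subsection{Proof of Proposition \ref{PropUpper}}

We bound the two terms on the right-hand side of \eqref{EqSplit}.

\subsubsection*{The off-diagonal part}
Let $z=\kappa(\Sigma)^{-1/2}X$ and $q_{jk}=\E[\scapro z{u_j}^2\scapro z{u_k}^2]$. Since $\norm z\le1$, the sum of the $q_{jk}$ over a row or column with index $i$ is at most $\E[\scapro z{u_i}^2]$. By \eqref{EqKappa} and \eqref{EqClass}, this is at most $2p_i$. For the same reason,
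\[
\E[\Delta_{jk}^2]\le\frac{\kappa(\tilde\lambda_j)\kappa(\tilde\lambda_k)q_{jk}}n\le\frac{2\kappa_j\kappa_kq_{jk}}n,\qquad j\le d<k.
\]
Thus \eqref{EqOff2} and Lemma \ref{LemTransport} give $\E[G(4\Delta^{\rm off})]\le C\rho_n$.

\subsubsection*{Choice of the level}
Let $\mathcal D$ be the set of those $\delta$ that are admissible in the definition \eqref{EqSigma} of $\sigma_{n'}$, where $n'=2^{-15}n$. If $\mathcal D$ is empty, put $\delta_*=0$. Otherwise pick $\delta_*\in\mathcal D$ with $2\delta_*>\sup\mathcal D$. With $g=\lambda_d-\lambda_{d+1}$ define
\[
r=\max(\delta_*,w,g)\wedge(\lambda_d/4).
\]
Then $r\ge\max(\delta_*,w)$. Put $h_j=\lambda_j-\lambda_{d+1}$ for $j\le d$ and $h_k=\lambda_d-\lambda_k$ for $k>d$, so that $h_i\ge g$ for all $i$. We choose a level $\nu$ and an exceptional set $F$ of indices as follows.
\begin{itemize}
\item If $r\le g$, let $\nu=(\lambda_d+\lambda_{d+1})/2$ and $F=\emptyset$.
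\item If $r>g$ and $|J(r)|\le|K(r)|$, let $\nu=\lambda_{d+1}+r/2$ and $F=J(r)$.
\item If $r>g$ and $|J(r)|>|K(r)|$, let $\nu=\lambda_d-r/2$ and $F=K(r)$.
\end{itemize}
In each case $0<\nu\le\frac98\lambda_d$, and one checks directly that
\begin{equation}\label{EqMargin}
\lambda_j-\nu+r\mathbf 1_F(j)\ge\frac{r\vee h_j}2\quad(j\le d),\qquad \nu-\lambda_k+r\mathbf 1_F(k)\ge\frac{r\vee h_k}2\quad(k>d).
\end{equation}
If $F\ne\emptyset$, then $|F|=N(r)$ and $r\in\{\delta_*,w\}$. By \eqref{EqSigma} and \eqref{EqCount},
\begin{equation}\label{EqGiveUp}
r|F|\le\sigma_{n'}+11\rho_n.
\end{equation}
Put $s_i=(r\vee h_i)\wedge(\lambda_d/4)$. We apply Lemma \ref{LemDiag} with this $\nu$ and with $E=4\Delta^{\rm diag}$.

\subsubsection*{Reduction of the two blocks}
For the lower block let $Z=P^\perp X$. Then $\norm Z^2\le\kappa_d$, and \eqref{EqClass}, \eqref{EqMargin} and subadditivity give
\begin{equation}\label{EqBottom}
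\tr(A_\bot-\nu)_+\le\tr\big(4\Delta_Z-\operatorname{diag}(s_k/2)\big)_++r|F|.
\end{equation}

In the upper block the variances may be much larger than $\lambda_d$, and we first shrink them. Let $D$ be diagonal on the range of $P$ with $D_{jj}^2=1\wedge(2\lambda_d/\tilde\lambda_j)$, and let $Z'=DPX$. This vector has variances $\tilde\lambda_j\wedge2\lambda_d$, and $\norm{Z'}^2\le\kappa(2\lambda_d)\le2\kappa_d$ by \eqref{EqKappa}. By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ13}, the $i$th eigenvalue of $DA_\top D$ is the $i$th eigenvalue of $A_\top$ times a factor in $(0,1]$. Treating positive and negative eigenvalues separately, we get
\[
\tr(\nu-A_\top)_+\le\tr(\nu-DA_\top D)_++\tr(-A_\top)_+.
\]
Here $DA_\top D=\operatorname{diag}(\tilde\lambda_j\wedge2\lambda_d)+4\Delta_{Z'}$. Using \eqref{EqMargin} and $2\lambda_d-\nu\ge\lambda_d/8\ge s_j/2$, we obtain
\begin{equation}\label{EqTop}
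\tr(\nu-A_\top)_+\le\tr\big(-4\Delta_{Z'}-\operatorname{diag}(s_j/2)\big)_++r|F|+\tr(-A_\top)_+.
\end{equation}

Since $A_\top$ is the restriction of $4P\hat\Sigma P-3P\Sigma P$, the last term is at most $6T$, and it vanishes if $P\hat\Sigma P\succeq\frac34P\Sigma P$. The vector $\Sigma^{-1/2}PX$ is isotropic in dimension $d$ and has squared norm at most $1/p_d$. The matrix Chernoff inequality \cite[Theorem 5.1.1]{T15} therefore shows that this event fails with probability at most $de^{-np_d/32}$. Hence
\begin{equation}\label{EqNeg}
\E[\tr(-A_\top)_+]\le6dTe^{-np_d/32}.
\end{equation}

\subsubsection*{Summation over the scales}
Proposition \ref{PropShell} applies to the first terms in \eqref{EqBottom} and \eqref{EqTop}. Let $l_*$ be the largest $l$ with $r_l\le\lambda_d/4$. Then $r_{l_*}>\lambda_d/8$ and $b_{l_*}\le2T$, so this scale contributes at most $CTe^{-np_d/C}$.

Now let $l<l_*$. Then $r\le\lambda_d/8$, so that $r\ge g$ and $N(2r_l)\ge1$. The indices at scale $l$ satisfy $h_i<2r_l$, and thus $b_l\le2\lambda_d\bar N(2r_l)$. Moreover, $2r_l\ge2\delta_*$ implies $2r_l\notin\mathcal D$, which means that
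\[
\bar N(2r_l)\exp\Big(-\frac{r_l^2}{2^{13}w^2}\Big)<N(2r_l).
\]
By \eqref{EqCount}, these scales contribute in total at most
\[
C\sum_{l<l_*}\frac{w^2N(2r_l)}{r_l}\le C\rho_n.
\]
Together with \eqref{EqGiveUp} and \eqref{EqNeg}, this shows that
\[
\E[G(4\Delta^{\rm diag})]\le C(\rho_n+\sigma_{n'}+dTe^{-np_d/C}),
\]
and the proof is complete.\qed

\subsection{Proof of Proposition \ref{PropLower}}

Denote the minimax risk by $\mathcal M$. It suffices to bound it below by each of the three terms. Let $(e_i)$ be a fixed orthonormal basis of $\mathcal H$. In every construction the remaining probability is placed at $X=0$, and all signs $\pm$ are equally likely.

Write $\Phi(A)=\sup_{Q\in\mathcal P_d}\scapro AQ$. For a prior on $\mathcal C$, let $\bar\Sigma$ be the posterior mean of $\Sigma$. Since $\mathcal E(Q)=\Phi(\Sigma)-\scapro\Sigma Q$, we have
\begin{equation}\label{EqBayes}
\mathcal M\ge\E[\Phi(\Sigma)]-\E[\Phi(\bar\Sigma)].
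\end{equation}

\subsubsection*{The missing mass term}
For $j<d$ let $X=\pm\sqrt{\kappa_j}e_j$ with probability $p_j$. With probability $p_d$ let $X=\pm\sqrt{\kappa_d}e_U$, where $U$ is drawn uniformly from $\{d,d+1\}$ under the prior. Both laws lie in $\mathcal C$. With probability $(1-p_d)^n\ge e^{-2np_d}$ the direction $e_U$ is not observed, and then $\Phi(\bar\Sigma)=\Phi(\Sigma)-\lambda_d/2$. Otherwise $\bar\Sigma=\Sigma$. Thus \eqref{EqBayes} gives $\mathcal M\ge\frac12\lambda_de^{-2np_d}$.

\subsubsection*{The transport term}
We use a hypercube of shears, in the spirit of Assouad's lemma. Assume that $\rho_n>0$. Since $p_k\le p_j$ for $j\le d<k$, each $I_k$ meets at most two of the intervals $I_j$. For every $k$ keep only the larger of the corresponding summands in \eqref{EqRho}, and then keep only finitely many $k$. This produces disjoint finite sets $S_1,\dots,S_d$ of indices $k>d$ and numbers $q_k\in(0,p_k]$ such that
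\begin{equation}\label{EqStars}
\sum_{k\in S_j}q_k\le p_j,\qquad\frac1n\sum_{j\le d}\sum_{k\in S_j}\frac{\kappa_j\kappa_kq_k}{g_k}\ge\frac{\rho_n}3.
\end{equation}
Here $a_j=\lambda_j+w\le\frac54\lambda_j$ and $g_k=a_j-\lambda_k\ge w$ for $k\in S_j$. Let $S=\bigcup_jS_j$.

\emph{Construction.} Let $\zeta_k$ be independent with density $\cos^2(\pi x/2)$ on $[-1,1]$, and put $v_k^2=\kappa_kq_k/(4p_j)$ for $k\in S_j$. For each $j\le d$, with probability $\omega_j=2a_j/\kappa_j\le\frac52p_j$, let
\begin{equation}\label{EqGadget}
X^0=\pm\Big(\sqrt{\kappa_j/2}\,e_j+\sum_{k\in S_j}v_k\zeta_ke_k\Big).
\end{equation}
This gives $e_j$ the variance $a_j$, and it gives $e_k$ a variance of at most $\omega_jv_k^2\le\lambda_k$. Raise the latter to $\lambda_k$ by letting $X^0=\pm\sqrt{\kappa_k/2}\,e_k$ with a suitable probability, which is at most $2p_k$. The total probability used is at most $\frac52\sum_ip_i<1$. We obtain
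\[
\Sigma_0=\sum_{j\le d}a_j\,e_j\otimes e_j+\sum_{k\in S}\lambda_k\,e_k\otimes e_k,\qquad\norm{\kappa(\Sigma_0)^{-1/2}X^0}^2\le\frac34.
\]
For $\eps\in\{-1,1\}^S$ and $\eta=1/20$ define
\[
\beta_k=\eta\eps_k\sqrt{\frac{\kappa_j\kappa_kq_k}n}\quad(k\in S_j),\qquad\theta_j=\frac1{a_j}\sum_{k\in S_j}\beta_ke_k.
\]
Let $T_\eps$ map $e_j$ to $e_j+\theta_j$ for $j\le d$ and fix all other basis vectors. The law with index $\eps$ is that of $X=T_\eps X^0$. Its covariance is
\[
\Sigma_\eps=T_\eps\Sigma_0T_\eps^*=\sum_{j\le d}a_j(e_j+\theta_j)\otimes(e_j+\theta_j)+\sum_{k\in S}\lambda_k\,e_k\otimes e_k.
\]
By \eqref{EqStars} and $\kappa_k\le\kappa_d$,
\begin{equation}\label{EqBeta}
\sum_{k\in S_j}\beta_k^2\le\eta^2\,\frac{\lambda_j\kappa_d}n=\eta^2w^2\frac{\lambda_j}{\lambda_d}.
\end{equation}
In particular, $\norm{\theta_j}\le\eta$ and $a_j\norm{\theta_j}^2\le w/2$. The $\theta_j$ are orthogonal, so that $1\le\norm{T_\eps}_\infty\le1.1$.

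\emph{These laws belong to $\mathcal C$.} Compression to $e_1,\dots,e_d$ gives $\lambda_j(\Sigma_\eps)\ge a_j$, while $\lambda_j(\Sigma_\eps)\le\norm{T_\eps}_\infty^2a_j\le2\lambda_j$. The first sum in $\Sigma_\eps$ has rank $d$, so Weyl's inequality gives $\lambda_k(\Sigma_\eps)\le\lambda_k$ for $k>d$. It remains to check Assumption \ref{AssBound}, for which we work on the finite-dimensional range of $\Sigma_0$. Hansen's inequality \cite{H80} states that $V\kappa(A)V^*\preceq\kappa(VAV^*)$ for every contraction $V$ and every $A\succeq0$. With $V=T_\eps/\norm{T_\eps}_\infty$ and operator monotonicity it yields
\[
\kappa(\Sigma_\eps)\succeq\norm{T_\eps}_\infty^{-2}\,T_\eps\kappa(\Sigma_0)T_\eps^*.
\]
Hence $\norm{\kappa(\Sigma_\eps)^{-1/2}X}^2\le1.21\cdot\frac34\le1$.

\emph{The signs cannot be estimated.} Write $H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$. A shift of $\zeta_k$ by $h$ changes its law by $H^2\le\pi^2h^2/4$. Flipping $\eps_k$, $k\in S_j$, affects only the component \eqref{EqGadget} with index $j$, where it shifts $\zeta_k$ by $h$ with $h^2=2\kappa_j\beta_k^2/(a_jv_k)^2$. For one observation this gives
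\[
H^2\le\omega_j\,\frac{\pi^2}4\,\frac{2\kappa_j\beta_k^2}{a_j^2v_k^2}=\frac{4\pi^2\eta^2\lambda_j}{na_j}\le\frac{40\eta^2}n.
\]
For $n$ observations we get $H^2\le40\eta^2=1/10$. Take the uniform prior on $\eps$, and let $f_\pm$ be the densities of the sample given $\eps_k=\pm1$. By convexity, $H^2(f_+,f_-)\le1/10$. The posterior mean $\bar\beta_k$ of $\beta_k$ therefore satisfies
\begin{equation}\label{EqPost}
\E[\bar\beta_k^2]=\beta_k^2\int\frac{(f_+-f_-)^2}{2(f_++f_-)}\le\beta_k^2H^2(f_+,f_-)\le\frac{\beta_k^2}{10}.
\end{equation}

\emph{Evaluation of \eqref{EqBayes}.} The vectors $x_j=e_j+\sum_{k\in S_j}(\beta_k/g_k)e_k$ are orthogonal. For $k\in S_j$ we have $g_k\ge\lambda_j-\lambda_d+w$, and thus $g_k^2\ge w^2\lambda_j/\lambda_d$. So \eqref{EqBeta} gives $\norm{x_j}^2\le2$. A direct computation shows that
\[
\scapro{x_j}{\Sigma_\eps x_j}-a_j\norm{x_j}^2\ge\sum_{k\in S_j}\frac{\beta_k^2}{g_k}.
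\]
Projecting onto the span of the $x_j$, we find
\[
\Phi(\Sigma_\eps)\ge\sum_{j\le d}a_j+\frac12\sum_{k\in S}\frac{\beta_k^2}{g_k}.
\]
On the other hand, $\sum_ja_j\theta_j\otimes\theta_j\preceq(w/2)\sum_{k\in S}e_k\otimes e_k$. Hence
\[
\bar\Sigma\preceq\Sigma_0+\frac w2\sum_{k\in S}e_k\otimes e_k+\sum_{j\le d}\sum_{k\in S_j}\bar\beta_k(e_j\otimes e_k+e_k\otimes e_j).
\]
Apply \eqref{EqOff1} with the first two terms in the role of $\Sigma$. The relevant gaps are $g_k-w/2\ge g_k/2$, and we obtain
\[
\Phi(\bar\Sigma)\le\sum_{j\le d}a_j+2\sum_{k\in S}\frac{\bar\beta_k^2}{g_k}.
\]
Now \eqref{EqBayes}, \eqref{EqPost} and \eqref{EqStars} give
\begin{equation}\label{EqLowRho}
\mathcal M\ge\Big(\frac12-\frac15\Big)\sum_{k\in S}\frac{\beta_k^2}{g_k}\ge\frac{\eta^2}{10}\rho_n.
\end{equation}

\subsubsection*{The entropy term}
Let $\delta$ be admissible in the definition of $\sigma_{32n}$, and write $N=N(\delta)$ and $\bar N=\bar N(\delta)$. Thus $32\delta^2/w^2\le\log(\bar N/N)$. If $\delta\le w$, then $\delta N\le11\rho_n$ and \eqref{EqLowRho} applies. So let $\delta>w$, in which case $\log(\bar N/N)\ge32$.

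Put $b_\pm=\lambda_d\pm\delta$. We consider diagonal covariances with the following non-zero eigenvalues: $\lambda_j\vee b_+$ for $j\le d$, which equals $b_+$ for $j\in J(\delta)$, and $b_-$ for $k\in K(\delta)$. They satisfy \eqref{EqClass}. Let $M=\lfloor\bar N/N\rfloor$. Form $N$ disjoint groups of $M+1$ indices, each with one index from the smaller of the sets $J(\delta)$, $K(\delta)$ and $M$ indices from the larger one. Within each group, one eigenvalue differs from the others. Under the prior its position is uniform, independently across the groups.

An eigenvalue $b\in\{b_-,b_+\}$ at a position $i$ inside a group is realised by $X=\pm\sqrt{\kappa(b_-)}\,e_i$ with probability $b/\kappa(b_-)$. Any other eigenvalue $b$, at a position $i$, is realised by $X=\pm\sqrt{\kappa(b)}\,e_i$ with probability $b/\kappa(b)$. Since $\kappa(b_-)\ge\frac34\kappa_d$, the total probability is at most $\frac53\sum_ip_i<1$. Assumption \ref{AssBound} holds.

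Let $P$ be the leading projection of such a covariance. By \eqref{EqRepr} with $\nu=\lambda_d$,
\[
\mathcal E(\tilde P)\ge\delta\sum_i|\tilde P_{ii}-P_{ii}|.
\]
In each group, estimate the special position by the largest diagonal entry of $\tilde P$ if the special eigenvalue is $b_+$, and by the smallest if it is $b_-$. If this estimate is wrong, the group contributes at least $1$ to the last sum.

Fix the special positions in all groups but one. For two positions in the remaining group, the Kullback-Leibler divergence between the laws of the sample is
\[
\frac{n(b_+-b_-)}{\kappa(b_-)}\log\frac{b_+}{b_-}\le\frac{4n\delta^2}{b_-\kappa(b_-)}\le\frac{8\delta^2}{w^2}\le\frac14\log\frac{\bar N}N.
\]
By Fano's inequality, the error probability in this group is at least
\[
1-\frac{\frac14\log(\bar N/N)+\log2}{\log(M+1)}\ge\frac12.
\]
Summing over the groups gives $\mathcal M\ge\delta N/2$. Taking the supremum over $\delta$ completes the proof.\qed

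\subsection{Proof of Corollary \ref{CorDecay}}

Constants in this proof depend on $\alpha$. We use the notation of the proof of Lemma \ref{LemTransport}.

First, in both cases $\bar N(\delta)\le CN(\delta)$ whenever $N(\delta)\ge1$ and $\delta\le\lambda_d/4$. Indeed, both counts are of order $d\delta/\lambda_d$ in case (i), and they are bounded in case (ii). Every $\delta$ that is admissible for $\sigma_{n/C}$ thus satisfies $\delta\le Cw$, and \eqref{EqCount} gives $\sigma_{n/C}\le C\rho_n$. The missing mass term is at most $C\lambda_d/(np_d)=C\kappa_d/n$. By Propositions \ref{PropUpper} and \ref{PropLower}, it remains to show that $\rho_n$ has the stated order.

Consider the pairs with $\lambda_j-\lambda_k\ge c\lambda_j$. They satisfy $\gamma(j,k)\le C\kappa_d\kappa_k/\lambda_d$, so they contribute to $\rho_n$ at most
\begin{equation}\label{EqFar}
\frac{C\kappa_d}{n\lambda_d}\sum_{k>d}\kappa_kp_k=\frac{C\kappa_d}{n\lambda_d}\sum_{k>d}\lambda_k.
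\end{equation}
In case (ii) all pairs are of this kind, and \eqref{EqFar} is at most $C\kappa_d/n$. The pair $(d,d+1)$ alone contributes at least $c\kappa_d/n$. This proves (ii).

In case (i) the pairs with $j\le d/2$ or $k>2d$ are of this kind, and \eqref{EqFar} is at most $C\kappa_dd/n$. For $d/2<i\le2d$ we have $p_i\asymp p_d$ and $\kappa_i\asymp\kappa_d$. The remaining pairs therefore correspond to an interval $0\le m<m_0$ with $m_0\asymp dp_d$, on which
\[
\lambda_{j(m)}-\lambda_{k(m)}\asymp\Big(1+\frac m{p_d}\Big)\frac{\lambda_d}d.
\]
Since $\lambda_d/w=\sqrt{np_d}\ge4$, their contribution is of order
\[
\frac{\kappa_dd}n\int_0^{m_0/p_d}\frac{dx}{1+x+dw/\lambda_d}\asymp\frac{\kappa_dd}n\log\big(e(d\wedge np_d)\big).
\]
This proves (i).\qed

\end{document}
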